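\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\renewcommand\P{\mathbb P}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cZ{\mathcal Z}
\newcommand\alphahat{\widehat\alpha}
\DeclareMathOperator{\init}{in}

\begin{document}

\title{Waldschmidt constants of root systems in $\P^3$ by restriction to lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

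\begin{abstract}
Calvo, Huizenga and Szemberg determined the Waldschmidt constants of the sets of points in $\P^3$ given by the root systems $D_4$, $B_4$, $F_4$ and $H_4$. For $H_4$ they also found twelve generators and the Hilbert series of an associated graded ring of invariants, using Macaulay2. We give short proofs of all these results that need no computer. The lower bound for $F_4$ is the sum of three B\'ezout inequalities on lines. For $H_4$, the invariants are read off from their expansions along one line, and the graded ring is described by an explicit basis.
\end{abstract}
\maketitle

\section{Introduction}

It is an old problem to find the least degree of a hypersurface with prescribed multiplicities at given points. The following number records the asymptotic answer.

\begin{definition}
The \emph{Waldschmidt constant} $\alphahat(\cZ)$ of a finite set $\cZ\subset\P^N$ is the infimum of the ratios $d/m$ such that some non-zero complex form of degree $d$ vanishes to order at least $m\geq1$ at each point of $\cZ$.
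\end{definition}

\begin{remark}\label{rem: norm}
If a finite linear group preserves $\cZ$, only invariant forms need to be considered. Indeed, replacing a form by the product of its translates multiplies both $d$ and $m$ by the order of the group.
\end{remark}

\subsection*{Symmetric sets of points}
Invariant theory was applied to Waldschmidt constants of plane reflection configurations in \cite{BDHHSS} and \cite{Calvo}. Calvo, Huizenga and Szemberg \cite{CHS} then treated four root systems in $\R^4$. The recent paper \cite{HHKMSS} quotes their results and settles the other exceptional complex reflection groups of rank four. Our purpose is to give simpler proofs of the two main theorems of \cite{CHS}, for which we know of no proofs other than the original ones.

\subsection*{The $\cD_4$, $\cB_4$, and $\cF_4$ configurations}
The roots of $D_4$, $B_4$ and $F_4$ define sets $\cD_4\subset\cB_4\subset\cF_4$ of $12$, $16$ and $24$ points of $\P^3$.

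\begin{theorem}[{\cite[Theorem 1.3]{CHS}}]\label{thm: DBF}
The Waldschmidt constants of $\cD_4$, $\cB_4$ and $\cF_4$ are $2$, $2$ and $8/3$.
\end{theorem}

The proof is in Sections \ref{sec: D4}--\ref{sec: F4}. The upper bounds come from the same unions of planes as in \cite{CHS}. For the lower bound for $\cF_4$ we also use their plane section and two of their three auxiliary curves, but we replace their iterated reduction by a sum of three inequalities. Combining B\'ezout inequalities in this way is a familiar device; see \cite{DST} and \cite{HHKMSS}.

\subsection*{The $\cH_4$ configuration}
The roots of $H_4$ define a set $\cH_4\subset\P^3$ of $60$ points, permuted transitively by the reflection group $G=W(H_4)$. Let $T\subset S=\C[x,y,z,w]$ be the ring of $G$-invariants, and let $I\subset S$ be the ideal of one of the points. Following \cite{CHS}, put
$$R=\bigoplus_{d,m\geq0}R_{d,m},\qquad R_{d,m}=\frac{T_d\cap I^m}{T_d\cap I^{m+1}}.$$

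\begin{theorem}[{\cite[Theorems 1.4 and 5.8]{CHS}}]\label{thm: H4}
The ring $R$ is generated by the classes of the twelve invariants in Table \ref{tab}. With $\lambda=u^{10}v^2$ and $\mu=u^{22}v^6$, its Hilbert series $\sum\dim R_{d,m}\,u^dv^m$ equals
\begin{equation}\label{eq: HS}
\frac1{(1-u^2)(1-u^{60}v^{16})}\left[\frac{\lambda}{(1-\lambda)(1-\mu)}-\lambda+\Bigl(\frac1{1-\mu}-\mu\Bigr)\frac{1+u^{12}v^2+u^{24}v^6}{1-u^{36}v^{10}}\right].
\end{equation}
The least ratio $d/m$ of a generator occurs in bidegree $(36,10)$, and $\alphahat(\cH_4)=18/5$.
\end{theorem}

The proof in \cite{CHS} uses a computer in two places. First, invariants of degree up to $66$ are built from a sum over the $14400$ elements of $G$ and expanded at a point. Second, the Hilbert series of the algebra generated by their leading terms is found by elimination.

We replace the first computation by an expansion along a line through five points of $\cH_4$. The existence of the extremal surface of degree $36$ then comes down to the identity
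\begin{equation}\label{eq: cubic}
r^3-3rs^2+2s^3=(r-s)^2(r+2s).
\end{equation}
We replace the second by a basis of $R$, which shows in addition that $R$ is free over a polynomial ring in two of the generators. The list of generators is taken from \cite{CHS}, as is the idea of concluding by a dimension count at $v=1$. Beyond B\'ezout's theorem, we rely only on the textbook facts stated in \S\ref{ssec: line}.

\section{The $D_4$ configuration}\label{sec: D4}

The set $\cD_4$ consists of the points obtained from $(1:\pm1:0:0)$ by permuting coordinates. The form $xyzw$ vanishes to order $2$ at each of them, so $\alphahat(\cD_4)\leq2$.

The orthogonal involution
$$\iota(x,y,z,w)=\tfrac1{\sqrt2}(x+y,\;x-y,\;z+w,\;z-w)$$
exchanges $\cD_4$ with the set $\cD_4'$ made of the four coordinate points and the eight points $(1:\pm1:\pm1:\pm1)$. By Remark \ref{rem: norm} for the group of sign changes, $\alphahat(\cD'_4)$ is computed by forms $g(x^2,y^2,z^2,w^2)$. Let such a form have degree $d$ and multiplicity $m$ at $(1:1:1:1)$. Squaring the coordinates is a local isomorphism there, so $g$ has degree $d/2$ and a point of multiplicity $m$. Thus $d\geq2m$, and $\alphahat(\cD_4)=2$.

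\section{The $B_4$ configuration}\label{sec: B4}

The set $\cB_4$ is $\cD_4$ together with the coordinate points, where $xyzw$ vanishes to order $3$. Hence $2=\alphahat(\cD_4)\leq\alphahat(\cB_4)\leq2$.

\section{The $F_4$ configuration}\label{sec: F4}

We use the following standard estimate here and in the next section; compare \cite[Lemma 2.2]{HHKMSS}.

\begin{lemma}\label{lem: line}
If a non-zero form of degree $d$ has multiplicity $k$ along a line and multiplicity at least $m$ at $n$ points of that line, then $d+(n-1)k\geq nm$.
\end{lemma}
\begin{proof}
Some partial derivative of order $k$ has non-zero restriction to the line. This restriction has degree $d-k$ and vanishes to order at least $m-k$ at $n$ points.
\end{proof}

We have $\cF_4=\cD_4\cup\cD_4'$. The signed permutations and $\iota$ generate a finite orthogonal group which is transitive on $\cF_4$, hence also on the $24$ planes orthogonal to its points. Nine points of $\cF_4$ satisfy $w=0$, so nine of these planes pass through $(0:0:0:1)$. The union $\Pi$ of the planes therefore has multiplicity $9$ at each point of $\cF_4$, and $\alphahat(\cF_4)\leq 8/3$.

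Conversely, let $D$ be an invariant effective divisor of degree $d$ with multiplicity $m$ at the points of $\cF_4$. We must show that $3d\geq8m$. Subtracting $\Pi$ does not change $3d-8m$, so we may assume that $D$ does not contain the plane $w=0$. In this plane consider the unions of lines
$$\sigma:\ \prod(x\pm y\pm z)=0,\qquad \varphi:\ (x^2-y^2)(y^2-z^2)(z^2-x^2)=0.$$
Signed permutations are transitive on the lines of each. So the section of $D$ is $a\sigma+b\varphi+\Gamma$, where $\Gamma$ is effective and contains none of these lines. If $k$ is the multiplicity of $D$ along the line $x=y=z$ of $\P^3$, the degrees and multiplicities are as follows.
$$\begin{array}{c|c|ccc}
&\text{degree}&(1:\pm1:0)&(0:0:1)&(1:1:\pm1)\\\hline
\sigma&4&2&0&0\\
\varphi&6&1&2&3\\
\Gamma&d-4a-6b&\geq m-2a-b&\geq m-2b&\geq k-3b
\end{array}$$

Apply Lemma \ref{lem: line} to $D$ and the line $x=y=z$, which contains $(0:0:0:1)$ and $(1:1:1:\pm1)$. Then intersect $\Gamma$ with the line $x+y+z=0$, which contains the three permutations of $(1:-1:0)$. Finally intersect $\Gamma$ with the line $x=y$, which contains $(1:1:0)$, $(0:0:1)$ and $(1:1:\pm1)$. We get, in this order,
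$$d+2k\geq3m,\qquad d+2a-3b\geq3m,\qquad d-2a+3b-2k\geq2m.$$
The sum is $3d\geq8m$, and Theorem \ref{thm: DBF} is proved.

\section{The $H_4$ configuration}\label{sec: H4}

\subsection{A line through five points}\label{ssec: line}
We use the following classical facts; see \cite{Coxeter} and \cite[\S2.13 and Chapter 3]{Humphreys}.
\begin{itemize}
\item The roots of $H_4$ are the $120$ vertices of a regular $600$-cell in the unit sphere. The group $G$ is transitive on them and contains $-1$.
\item The roots nearest to a root $p$ make the angle $\pi/5$ with it and form a regular icosahedron. The stabilizer $G_p$ acts on $p^\perp$ as the full symmetry group of this icosahedron.
\item The invariants of a finite reflection group form a polynomial ring. The degrees of its generators are $2,12,20,30$ for $G$, are $2,6,10$ for $G_p$ acting on $p^\perp$, and are $2,10$ for the symmetry group of a regular decagon.
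\end{itemize}
In each case the degrees are distinct. Hence any homogeneous invariants of these degrees, none of which is a polynomial in the preceding ones, are algebraically independent generators.

Choose orthonormal coordinates in which $p=(0,0,0,1)$ and $p'=(0,0,\sin\frac\pi5,\cos\frac\pi5)$ are roots. Put $I=(x,y,z)$ and $J=(x,y)$, and let $L\subset\P^3$ be the line defined by $J$. The $z$-axis is a fivefold axis of the icosahedron, so $G$ contains the rotation of order $5$ of the $(x,y)$-plane. The reflections in $p$ and $p'$ fix $x$ and $y$. They move $p$ through a regular decagon of roots in the $(z,w)$-plane, which gives five points of $\cH_4$ on $L$. Together with $-1$ they induce all symmetries of this decagon.

Let $f\in T_d$ be non-zero. We write $m$ for its multiplicity at $p$ and $k$ for its multiplicity along $L$. Its \emph{initial form} $\init(f)$ is the part of degree $m$ of $f(x,y,z,1)$. It is $G_p$-invariant and lies in $J^k$.

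\begin{lemma}\label{lem: rough}
The number $m$ is even, and $3d\geq10m\geq24k$.
\end{lemma}
\begin{proof}
The icosahedron is centrally symmetric, so $m$ is even.

The second inequality is the well-known bound $12/5$ for six points in the plane (see \cite[\S5]{Calvo}), whose proof we recall. The curve $\init(f)=0$ has multiplicity at least $k$ at the six points of $\P^2$ given by the fivefold axes. In the chart $z=1$ these are the centre and the vertices of a regular pentagon. The $G_p$-orbit of its circumcircle consists of six smooth conics, each missing exactly one of the points. They occur in the curve with a common multiplicity $e\leq m/12$. Removing them and intersecting the rest with one of them gives $2(m-12e)\geq5(k-5e)$. So $5k\leq2m+e\leq25m/12$.

Lemma \ref{lem: line} now gives $d\geq5m-4k\geq10m/3$.
\end{proof}

\subsection{Fundamental invariants for $G$}
Put
$$f_2=x^2+y^2+z^2+w^2,\qquad\rho=x^2+y^2,\qquad\eta=\bigl(zw^4-2z^3w^2+\tfrac15z^5\bigr)^2.$$
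The quintic here is $\frac15\operatorname{Im}(w+iz)^5$, so the invariants of the decagon are generated by $z^2+w^2$ and $\eta$.

A polynomial in $x,y$ of degree less than $4$ which is invariant under the rotation of order $5$ is a combination of $1$ and $\rho$. Thus every $f\in T_d$ is congruent modulo $J^4$ to $g_0(z,w)+\rho g_1(z,w)$, where $g_0$ and $g_1$ are invariants of the decagon. Since $z^2+w^2=f_2-\rho$ and $\rho^2\in J^4$, there is a unique expression
$$f\equiv P+\rho Q\pmod{J^4},\qquad P\in\C[f_2,\eta]_d,\quad Q\in\C[f_2,\eta]_{d-2}.$$

\begin{lemma}\label{lem: kernel}
Let $f\in T_d$ be non-zero and vanish on $L$, and let $d<32$. Then $Q$ is a non-zero multiple of $\eta^2$.
\end{lemma}
\begin{proof}
We have $P=0$, so $k\geq2$ and $m\geq6$ by Lemma \ref{lem: rough}. The terms of $f$ of degree $2$ in $x,y$ are $\rho\cdot Q|_L$. Hence $z^4$ divides $Q|_L$, which means that $\eta^2$ divides $Q$. If $Q=0$, then $k\geq4$, and Lemma \ref{lem: rough} gives $d\geq32$.
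\end{proof}

\begin{proposition}\label{prop: normal}
There are generators $f_2,f_{12},f_{20},f_{30}$ of $T$, with $f_{12}\equiv f_2\eta\pmod J$, such that
$$f_{24}:=f_{12}^2-f_2^2f_{20}\quad\text{and}\quad f_{36}:=f_{12}^3-3f_2^2f_{12}f_{20}+2f_2^3f_{30}$$
satisfy $f_{24}\equiv2a\rho f_2\eta^2$ and $f_{36}\equiv0$ modulo $J^4$, for some constant $a\neq0$.
\end{proposition}
\begin{proof}
For $d=12,20,30$ consider the map $T_d\to\C[f_2,\eta]_d$, $f\mapsto P$. Its source has dimension $2,3,5$ and its target has dimension $2,3,4$. By Lemma \ref{lem: kernel}, its kernel embeds in $\eta^2\,\C[f_2,\eta]_{d-22}$, which has dimension $0,0,1$. So the map is onto, and we can choose $f_{12},f_{20},f_{30}$ with images $f_2\eta,\eta^2,\eta^3$. None of $f_2,f_2\eta,\eta^2,\eta^3$ is a polynomial in the preceding ones, so any such choice gives generators of $T$.

From now on we work modulo $J^4$, where $\rho^2\equiv0$. Write $f_{12}\equiv f_2\eta+\rho(a\eta+bf_2^5)$ and put $t=\eta+b\rho f_2^4$. Then
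$$f_{12}\equiv(f_2+a\rho)t,\qquad f_{20}\equiv t^2+\rho Q_{18},\qquad f_{30}\equiv t^3+\rho Q_{28},$$
with $Q_n\in\C[f_2,\eta]_n$. Lemma \ref{lem: kernel} applies to
$$f_{24}\equiv\rho(2af_2\eta^2-f_2^2Q_{18}).$$
Since $\deg\eta^2>18$, it gives $Q_{18}=0$ and $a\neq0$. Next, it applies to
$$f_{12}f_{20}-f_2f_{30}\equiv\rho(a\eta^3-f_2Q_{28})$$
and gives $Q_{28}=cf_2^4\eta^2$ for some constant $c$. After subtracting $\frac c{2a}f_2^3f_{24}$ from $f_{30}$ we have both $f_{20}\equiv t^2$ and $f_{30}\equiv t^3$. Now \eqref{eq: cubic} yields
\[f_{36}\equiv(f_{12}-f_2t)^2(f_{12}+2f_2t)\equiv(a\rho t)^2(f_{12}+2f_2t)\equiv0.\qedhere\]
\end{proof}

\subsection{Fundamental invariants for $G_p$}
Put $X=\init(f_{12})$, $Y=\init(f_{24})$ and $Z=\init(f_{36})$.

\begin{proposition}\label{prop: XYZ}
The forms $X,Y,Z$ have degrees $2,6,10$ and are algebraically independent.
\end{proposition}
\begin{proof}
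The invariant $f_{12}$ vanishes at $p$, while $f_{24}\in J^2$ and $f_{36}\in J^4$. All three are non-zero, and Lemma \ref{lem: rough} leaves only the multiplicities $2$, $6$ and $10$. By Proposition \ref{prop: normal},
$$X\equiv z^2\pmod J,\qquad Y\equiv2a\rho z^4\pmod{J^4},\qquad 0\neq Z\in J^4.$$
So $Y$ is not a multiple of $X^3$, and $Z$ is not a combination of $X^5$ and $X^2Y$. Hence $X,Y,Z$ are algebraically independent generators of $\C[x,y,z]^{G_p}$.
\end{proof}

\subsection{The associated graded ring}
We identify the class in $R_{d,m}$ of an invariant $f$ of degree $d$ and multiplicity $m$ with $\overline f=\init(f)w^{d-m}$. This makes $R$ a subring of $S$, whose part of degree $d$ has dimension $\dim T_d$.

Initial forms are now easy to find. For $f\in T_d$, let $f^*\in\C[X,Y,Z]$ be the result of the substitution
\begin{equation}\label{eq: subs}
f_2\mapsto1,\qquad f_{12}\mapsto X,\qquad f_{20}\mapsto X^2-Y,\qquad f_{30}\mapsto X^3-\tfrac32XY+\tfrac12Z.
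\end{equation}
The definitions of $f_{24}$ and $f_{36}$ show that
$$f/f_2^{d/2}=f^*\bigl(f_{12}/f_2^6,\;f_{24}/f_2^{12},\;f_{36}/f_2^{18}\bigr).$$
Give $X,Y,Z$ the \emph{weights} $2,6,10$. Since $\init(f_2)=1$, Proposition \ref{prop: XYZ} implies that $\init(f)$ is the part of $f^*$ of lowest weight, and that this weight is $m$.

\subsection{Generators of $R$}
Table \ref{tab} lists twelve invariants and the result of substituting \eqref{eq: subs} into each.

\begin{table}[ht]
\small
$$\renewcommand\arraystretch{1.25}
\begin{array}{l|l|l|c|c}
f&\init(f)&f^*-\init(f)&(d,m)&(i,j)\\\hline
f_2&1&0&(2,0)&\\
f_{12}&X&0&(12,2)&\\
f_{24}=f_{12}^2-f_2^2f_{20}&Y&0&(24,6)&\\
f_{36}=f_{12}^3-3f_2^2f_{12}f_{20}+2f_2^3f_{30}&Z&0&(36,10)&\\
f_{60}=4(f_{20}^3-f_{30}^2)&X^2(3Y^2-4XZ)&6XYZ-4Y^3-Z^2&(60,16)&\\\hline
f_{20}&X^2&-Y&(20,4)&(2,0)\\
f_{32}=2(f_{12}f_{20}-f_2f_{30})&XY&-Z&(32,8)&(1,1)\\
f_{44}=f_{12}^2f_{20}+f_2^2f_{20}^2-2f_2f_{12}f_{30}&Y^2-XZ&0&(44,12)&(0,2)\\
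f_{30}&X^3&\frac12(Z-3XY)&(30,6)&(3,0)\\
f_{42}=2(f_{12}f_{30}-f_2f_{20}^2)&X^2Y&XZ-2Y^2&(42,10)&(2,1)\\
f_{54}=2(2f_2f_{12}f_{20}^2-f_{12}^2f_{30}-f_2^2f_{20}f_{30})&X(Y^2-2XZ)&YZ&(54,14)&(1,2)\\
f_{66}=2(3f_2f_{12}^2f_{20}^2-f_2^3f_{20}^3-f_{12}^3f_{30}&Y(2Y^2-3XZ)&Z^2&(66,18)&(0,3)\\
\qquad\qquad{}-3f_2^2f_{12}f_{20}f_{30}+2f_2^3f_{30}^2)&&&&
\end{array}$$
\caption{Twelve invariants and their initial forms.}\label{tab}
\end{table}

The last seven have the bidegrees $i(10,2)+j(22,6)$, one for each pair $i,j\geq0$ with $i+j\in\{2,3\}$. So for all $i,j\geq0$ with $i+j\neq1$ we can fix a product $g_{ij}$ of these seven which has bidegree $i(10,2)+j(22,6)$. Any choice will do, and $g_{00}=1$. Let $\cM$ be the family consisting of
$$g_{ij}\quad(i\geq1,\ i+j\neq1)\qquad\text{and}\qquad hf_{36}^n\,g_{0j}\quad(h\in\{1,f_{12},f_{24}\},\ n\geq0,\ j\neq1).$$

\begin{lemma}\label{lem: indep}
The initial forms of the members of $\cM$ are linearly independent in $\C[X,Y,Z]/(\delta)$, where $\delta=\init(f_{60})=X^2(3Y^2-4XZ)$.
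\end{lemma}
\begin{proof}
Give $X,Y,Z$ the \emph{levels} $1,0,-1$. All initial forms in the table are homogeneous for both weight and level, and $\init(g_{ij})$ has level $i$ and weight $2i+6j$. We may therefore treat each level and weight separately.

\emph{Level $i\geq2$.} In each weight there is at most one form, namely $\init(g_{ij})$. The irreducible polynomial $3Y^2-4XZ$ divides none of its factors, so $\delta$ does not divide it.

\emph{Level $1$.} In each weight there are at most two forms, $X\init(g_{0j})$ and $\init(g_{1j})$. A multiple of $\delta$ of level $1$ is divisible by $Z\delta$, so it vanishes at $(X,Y,Z)=(1,2,3)$ and $(1,-1,0)$. At these two points the initial forms of $f_{44},f_{66},f_{32},f_{54}$ take the pairs of values
$$(1,1),\qquad(-2,-2),\qquad(2,-1),\qquad(-2,1).$$
Hence the values of $X\init(g_{0j})$ and $\init(g_{1j})$ are non-zero multiples of $(1,1)$ and $(2,-1)$, respectively, and these are independent.

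\emph{Level $-n\leq0$.} Put $B=\init(f_{44})=Y^2-XZ$ and $C=\init(f_{66})=3BY-Y^3$. The polynomials of level $-n$ form the space $Z^n\C[Y,B]$. Since $Z^2\delta=4B^3-C^2$, the multiples of $\delta$ among them form $Z^n(4B^3-C^2)\C[Y,B]$. After division by $Z^n$, our forms are the products of $1$, $Y$ and $XZ=Y^2-B$ with the $\init(g_{0j})$. As $-C$ is a monic cubic in $Y$, the elements $1,Y,Y^2-B$ are a basis of $\C[Y,B]$ over the polynomial ring $\C[B,C]$. Finally, the $\init(g_{0j})$ are monomials in $B,C$ of distinct weights, so they are independent modulo $4B^3-C^2$.
\end{proof}

\begin{theorem}\label{thm: basis}
The elements $\overline f_2^{\,a}\,\overline f_{60}^{\,b}\,\overline g$, with $a,b\geq0$ and $g\in\cM$, are a basis of $R$. In particular, the classes of the invariants in Table \ref{tab} generate $R$, and its Hilbert series is \eqref{eq: HS}.
\end{theorem}
\begin{proof}
Suppose there is a non-trivial linear relation among those elements of a given degree $d$. In it, $a$ is determined by $b$ and $g$. Put $w=1$, divide by the lowest power $\delta^b$ that occurs, and reduce modulo $\delta$. The result contradicts Lemma \ref{lem: indep}, so the elements are independent.

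By the definition of $\cM$, the series counting them by bidegree is \eqref{eq: HS}. Put $v=1$ and $\nu=u^{12}$, so that $\lambda=u^{10}$ and $\mu=\lambda\nu$. The bracket in \eqref{eq: HS} becomes
$$\frac1{1-\lambda\nu}\Bigl(\frac\lambda{1-\lambda}+\frac1{1-\nu}\Bigr)-\frac{\lambda}{1-\nu}
=\frac1{1-\nu}\Bigl(\frac1{1-\lambda}-\lambda\Bigr)
=\frac{1-\lambda^6}{(1-\nu)(1-\lambda^2)(1-\lambda^3)}.$$
So \eqref{eq: HS} becomes
$$\frac1{(1-u^2)(1-u^{12})(1-u^{20})(1-u^{30})},$$
which is the Hilbert series of $T$. In each degree $d$ we thus have $\dim T_d$ independent elements of $R$, and they must span.
\end{proof}

\begin{corollary}
We have $\alphahat(\cH_4)=18/5$, and this value is attained by $f_{36}$.
\end{corollary}
\begin{proof}
By Remark \ref{rem: norm} and transitivity, $\alphahat(\cH_4)$ is the infimum of $d/m$ over the non-zero $R_{d,m}$ with $m\geq1$. Every bidegree in Table \ref{tab} satisfies $5d\geq18m$, with equality only for $f_{36}$, and this inequality passes to products.
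\end{proof}

This finishes the proof of Theorem \ref{thm: H4}. It remains to match our formulas with those printed in \cite{CHS}.

\begin{remark}
The initial forms of $f_{12},f_{20},f_{30}$ are $X,X^2,X^3$, where $X=x^2+y^2+z^2$. This determines the three invariants, because by Theorem \ref{thm: basis} the largest multiplicities in degrees $12,20,30$ are $2,4,6$. They are therefore the invariants used in \cite{CHS}, up to the orthogonal change of the coordinates $x,y,z$. The forms $s_2,s_6,s_{10}$ of that paper are $X$, $-Y/3$ and $5Z/27$, and the two lists of generators agree up to scalars.

Multiplying the bracket in \eqref{eq: HS} by $(1-u^{20}v^4)(1-u^{36}v^{10})(1-u^{44}v^{12})$ gives
$$(1-u^{36}v^{10})(\lambda^2+\lambda\mu+\lambda^3+\lambda^2\mu+\lambda\mu^2-\lambda^3\mu^2)+(1-\lambda^2)(1+\mu^3)(1+u^{12}v^2+u^{24}v^6).$$
Four pairs of terms cancel, and the other sixteen terms are the numerator in \cite[Theorem 5.8]{CHS}.
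\end{remark}

\begin{thebibliography}{9}

\bibitem{BDHHSS}
T.~Bauer, S.~Di~Rocco, B.~Harbourne, J.~Huizenga, A.~Seceleanu and T.~Szemberg,
\emph{Negative curves on symmetric blowups of the projective plane, resurgences, and Waldschmidt constants},
Int. Math. Res. Not. 2019, no.~24, 7459--7514.

\bibitem{Calvo}
S.~Calvo, \emph{The icosahedral line configuration and Waldschmidt constants}, arXiv:2209.01499.

\bibitem{CHS}
S.~Calvo, J.~Huizenga and T.~Szemberg,
\emph{Waldschmidt constants of symmetric sets of points in $\P^3$}, arXiv:2507.11888.

\bibitem{Coxeter}
H.~S.~M.~Coxeter, \emph{Regular Polytopes}, third edition, Dover, 1973.

\bibitem{DST}
M.~Dumnicki, T.~Szemberg and H.~Tutaj-Gasi\'nska,
\emph{Symbolic powers of planar point configurations II}, arXiv:1504.05548.

\bibitem{HHKMSS}
K.~Hanumanthu, J.~Huizenga, J.~Kettinger, \L.~Merta, T.~Szemberg and J.~Szpond,
\emph{Waldschmidt constants and invariant geometry for exceptional rank-four complex reflection groups}, arXiv:2611.13108.

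\bibitem{Humphreys}
J.~E.~Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\end{thebibliography}

\end{document}
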